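\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{mathrsfs}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tp}{tp}

\begin{document}

\title[Linear orderings and the dual Ramsey theorem]{A characterization of the linear orderings which satisfy the dual Ramsey theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in ZFC, the linear orderings of arbitrary infinite cardinality which satisfy the Carlson--Simpson dual Ramsey theorem for Souslin measurable colourings. This solves a problem of Kawach and Todorcevic for the unrestricted form of the theorem. In particular, the dual Ramsey and dual Silver theorems hold for $\omega_1$ and for every cardinal of uncountable cofinality. If the product topology is refined so that the minimal representatives of the classes vary continuously, then the theorem holds precisely for $\omega$ and the weakly compact cardinals. We also show that the Ramsey degree of the partitions of $[0,1)$ into $k$ classes is $(k-2)!$.
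\end{abstract}

\maketitle

\section{Introduction}

Ramsey's theorem \cite{R} can be stated for any infinite linear ordering $L$, by asking that every finite colouring of the $k$-element subsets of $L$ be constant on an isomorphic copy of $L$. A colouring due to Sierpi\'nski \cite{Si} shows that this is true only for $\omega$, the weakly compact cardinals, and their reverses. We are concerned with the corresponding question for partitions.

Call an equivalence relation on $L$ \emph{rigid} if each of its classes has a least element; these are the kernels of the rigid surjections defined on $L$. Let $\E_k(L)$ consist of the rigid equivalence relations with $k$ classes, and let $\E_L(L)$ consist of those whose minimal representatives form a set isomorphic to $L$. Both spaces carry the product topology inherited from $2^{L\times L}$. We write $\E_k(L)\restriction F$ and $\E_L(L)\restriction F$ for the sets of their members which are coarser than $F$. Say that $L$ has the \emph{dual Ramsey property} if for every finite $k\geq1$ and every finite Souslin measurable colouring of $\E_k(L)$, some $F\in\E_L(L)$ makes $\E_k(L)\restriction F$ monochromatic. The basic example is due to Carlson and Simpson \cite{CS}; for the passage from Borel to Souslin measurable colourings see \cite[Chapter 5.6]{T}.

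\begin{thm}[Dual Ramsey and dual Silver theorems]\label{CS}
The ordering $\omega$ has the dual Ramsey property. Moreover, every finite Souslin measurable colouring of $\E_\omega(\omega)$ is constant on $\E_\omega(\omega)\restriction F$ for some $F\in\E_\omega(\omega)$.
\end{thm}

The finite form of this result is the Graham--Rothschild theorem \cite{GR}, which now has versions for trees \cite{So} and for equipartitions \cite{HKST}. The work closest to ours is that of Kawach and Todorcevic \cite{KT}. They extended Theorem \ref{CS} to the countable limit ordinals, at the price of colouring only those equivalence relations whose minimal representatives follow a prescribed pattern, and they asked for a characterization of the linear orderings which satisfy a version of the dual Ramsey theorem. In the uncountable case the related results are mostly negative: for arbitrary colourings, even Hindman's theorem fails as soon as one asks for an uncountable homogeneous family \cite{F, FR}.

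Our main result solves the problem for the unrestricted theorem, with no assumption on the cardinality of $L$. If $L$ has no least element then $\E_k(L)$ is empty, so we may write $L=1+K$. A \emph{copy} is a subset of $K$ isomorphic to $K$, and a \emph{cut} is an initial segment of $K$. A cut \emph{splits} a set if the set meets both the cut and its complement.

\begin{thm}\label{main}
The following are equivalent for a linear ordering $L=1+K$ of infinite cardinality $\kappa$.
\begin{enumerate}[(1)]
\item $L$ has the dual Ramsey property.
\item For $k\leq4$, every Borel $2$-colouring of $\E_k(L)$ is constant on $\E_k(L)\restriction F$ for some $F\in\E_L(L)$.
\item Either $L\cong\omega$, or all of the following hold:
\begin{enumerate}[(a)]
\item $\cf\kappa>\omega$.
\item Every set of cardinality less than $\kappa$ is disjoint from some copy.
\item Given countably many cuts, there is a copy which none of them splits.
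\item $L$ embeds into $K$, or the coinitiality of $K$ is different from $\cf\kappa$.
\end{enumerate}
\end{enumerate}
In this case $L$ also satisfies the dual Silver theorem: every finite Souslin measurable colouring of $\E_L(L)$ is constant on $\E_L(L)\restriction F$ for some $F\in\E_L(L)$.
\end{thm}

\begin{cor}\label{ordinals}
An ordinal $\alpha>\omega$ has the dual Ramsey property if and only if it is additively indecomposable and both $\alpha$ and $|\alpha|$ have uncountable cofinality.
\end{cor}

Thus the dual theorem, unlike the classical one, holds for $\omega_1$, for $\omega_1^2$ and for the singular cardinal $\omega_{\omega_1}$. It also holds for the long ray. The proof does not use the Hales--Jewett theorem. We show instead that countably many open sets can be canonized at once, so that whether a coarsening belongs to them depends only on its number of classes (Theorem \ref{canon}).

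The method also gives exact results when the property fails. Let $T^*(k,L)$ be the least $t\leq\infty$ such that every finite Souslin measurable colouring of $\E_k(L)$ takes at most $t$ values on $\E_k(L)\restriction F$ for some $F\in\E_L(L)$. Let $T(j,Q)$ be the classical big Ramsey degree of the $j$-element subsets of an ordering $Q$, defined likewise using arbitrary finite colourings of $[Q]^j$ and subsets isomorphic to $Q$.

\begin{thm}\label{degrees}
Let $k\geq2$.
\begin{enumerate}[(1)]
\item $T^*(k,[0,1))=(k-2)!$.
\item If $\kappa$ is a regular uncountable cardinal and $Q$ is a countably infinite linear ordering, then
$$T^*(k,1+\kappa\cdot Q)=\sum_{j=1}^{k-1}\binom{k-2}{j-1}\,T(j,Q).$$
\end{enumerate}
\end{thm}

Part (1) is a dual form of Blass's theorem on perfect sets \cite{B}, and it shows that the number $4$ in Theorem \ref{main} cannot be lowered. (For a different connection between Blass's theorem and Theorem \ref{CS}, see \cite{M}.)

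Finally, there are two finer topologies on $\E_k(L)$ which agree with the product topology when $L=\omega$. The \emph{representative topology} is generated by the product topology and the sets $\{E: t\text{ is least in its $E$-class}\}$, $t\in L$. The still finer \emph{segment topology} has as basic open sets those obtained by prescribing the restriction of $E$ to a segment $\{s:s\leq t\}$. For these too the problem can be solved completely.

\begin{thm}\label{finer}
Let $L$ be an infinite linear ordering with a least element.
\begin{enumerate}[(1)]
\item $L$ has the dual Ramsey property for the representative topology if and only if it is isomorphic to $\omega$ or to a weakly compact cardinal.
\item $L$ has the dual Ramsey property for the segment topology if and only if it is isomorphic to $\omega$.
\end{enumerate}
\end{thm}

Section 2 fixes notation and lists the known results that we use. In Section 3 we construct the colourings which make conditions (a)--(d) necessary, and in Section 4 we prove that these conditions are sufficient. Theorems \ref{degrees} and \ref{finer} are proved in Sections 5 and 6, respectively.

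\section{Preliminaries}

\subsection{Equivalence relations}

Throughout, $L=1+K$ has least element $0$ and infinite cardinality $\kappa$. A set is \emph{small} if its cardinality is less than $\kappa$. Intervals such as $(t,\infty)$ are computed in $K$, and an inequality involving sets is meant to hold for all of their elements. The ordering $M\cdot Q$ is obtained from $Q$ by replacing each point with a \emph{block} isomorphic to $M$, and $M^*$ is the reverse of $M$.

Let $\E(L)\subseteq2^{L\times L}$ be the space of all equivalence relations on $L$, and write $E\leq F$ if $E$ is a coarsening of $F$. The class of $0$ is the \emph{zero class} and the other classes are \emph{nonzero}. If $F$ is rigid, $H(F)$ denotes the set of least elements of its nonzero classes, and $C_h$ denotes the $F$-class of $h$. Thus $F\in\E_L(L)$ exactly when $H(F)$ is a copy. Note that $H(E)\subseteq H(F)$ if $E\leq F$ are both rigid. Given pairwise disjoint non-empty finite sets $s_1,\dots,s_m\subseteq H(F)$, let
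$$F[s_1,\dots,s_m]\in\E_{m+1}(L)\restriction F$$
be the relation whose nonzero classes are the sets $\bigcup_{h\in s_j}C_h$. We omit the braces around singletons.

For $S\subseteq K$, let $N_S(E)$ be the number of nonzero classes of $E$ which meet $S$. Each set $\{E:N_S(E)\geq j\}$ is open, so $N_S$ is a Borel function on $\E_k(L)$.

\subsection{Souslin measurability}

The \emph{Souslin measurable} subsets of a topological space form the least field of sets which contains the open sets and is closed under the Souslin operation. They include the Borel sets and have the property of Baire. A colouring is Souslin measurable if its fibres are.

\begin{lem}\label{countable}
Let $c$ be a Souslin measurable colouring with countably many colours. There are open sets $U_n$ $(n<\omega)$ such that the fibres of $c$ are generated from the $U_n$ by complements and the Souslin operation. In particular, $c(x)$ depends only on $\{n:x\in U_n\}$.
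\end{lem}
\begin{proof}
The sets which are generated from countably many open sets are closed under complements and under the Souslin operation, as the latter has countably many arguments. The sets which do not separate two given points are closed under the same operations, which gives the last assertion.
\end{proof}

We say that such sets $U_n$ \emph{determine} $c$. For a subspace of $\E(L)$ with the product topology, we take them to be open subsets of $\E(L)$.

\subsection{Some classical results}

We use the pressing-down lemma and the $\Delta$-system lemma. The latter says that if $\theta$ is regular and uncountable, then any $\theta$-sequence of finite sets has a subsequence of length $\theta$ any two terms of which have the same intersection, called the \emph{root}. An uncountable cardinal $\kappa$ is \emph{weakly compact} if $\kappa\to(\kappa)^2_2$. Such a cardinal is inaccessible, it satisfies $\kappa\to(\kappa)^m_r$ for all finite $m$ and $r$, and every tree of height $\kappa$ with levels of size less than $\kappa$ has a cofinal branch. All of this is in \cite{J}. The next two results are needed only in Section 5. Perfect sets are understood to be non-empty.

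\begin{thm}[Mycielski \cite{My}]\label{myc}
If $M\subseteq\mathbb{R}^m$ is meagre, then there is a perfect set $P\subseteq(0,1)$ such that no $m$-tuple of distinct points of $P$ lies in $M$.
\end{thm}

\begin{thm}[Blass \cite{B}]\label{blass}
If $P\subseteq\mathbb{R}$ is perfect and $[P]^m$ is partitioned into finitely many sets with the property of Baire, then there is a perfect $P'\subseteq P$ such that $[P']^m$ meets at most $(m-1)!$ of them.
\end{thm}

\section{Borel obstructions to the dual Ramsey property}

In this section we assume statement (2) of Theorem \ref{main} and deduce statement (3). Each time a $2$-colouring has been defined, $F\in\E_L(L)$ denotes a relation which is homogeneous for it, and $H$ denotes the copy $H(F)$. The first colouring is modelled on Sierpi\'nski's.

\begin{lem}
If $L$ is countable, then $L\cong\omega$.
\end{lem}
\begin{proof}
Fix a bijection $\nu:K\to\omega$. If $E\in\E_3(L)$ has nonzero classes $X$ and $Y$ with $\min X<\min Y$, colour $E$ according to whether $\min\nu[X]<\min\nu[Y]$. This is Borel because $L$ is countable. Put $n(h)=\min\nu[C_h]$ for $h\in H$. If the inequality holds throughout $\E_3(L)\restriction F$, then $n$ is strictly increasing, and so $K\cong H\cong\omega$. Otherwise $n$ is strictly decreasing. But then the inequality holds for $F[\{a,c\},b]$ whenever $a<b<c$ are in $H$, a contradiction.
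\end{proof}

For the rest of the section $L$ is uncountable.

\begin{lem}
Conditions (a) and (b) hold.
\end{lem}
\begin{proof}
Suppose $K$ is the increasing union of small sets $S_n$ $(n<\omega)$. Colour $E\in\E_3(L)$ according to whether $N_{S_n}(E)=1$ for some $n$. Let $n(h)$ be the least $n$ such that $C_h$ meets $S_n$. Then $F[g,h]$ has the stated property if and only if $n(g)\neq n(h)$. The map $h\mapsto n(h)$ is not injective, as $H$ is uncountable, and it is not constant, as a small set cannot meet $\kappa$ classes. This contradiction proves (a).

Given a small $S\subseteq K$, colour $E\in\E_2(L)$ by $N_S(E)$. Some $C_h$ misses $S$, hence all of them do, and so $H\cap S=\emptyset$. This proves (b).
\end{proof}

The next proof adapts Galvin's colouring of triples of reals (see \cite{B}).

\begin{lem}
Condition (c) holds.
\end{lem}
\begin{proof}
Let $A_n$ $(n<\omega)$ be cuts. Note that $N_A(E)=|H(E)\cap A|$ for any cut $A$ and any rigid $E$. Colour $E\in\E_3(L)$ according to whether $N_{A_n}(E)=1$ for some $n$. Then either no $A_n$ splits $H$, and we are done, or every two-element subset of $H$ is split by some $A_n$.

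Suppose the latter. Since $H\cong K$, there are cuts $B_n$ $(n<\omega)$ such that every two-element set $\{s,t\}\subseteq K$ is split by some $B_n$; let $\Delta(s,t)$ be the least such $n$. For $r<s<t$ the numbers $\Delta(r,s)$ and $\Delta(s,t)$ are distinct, and $\Delta(r,t)$ is the smaller one. Colour $E\in\E_4(L)$ by the first term of the sequence $(N_{B_n}(E))_{n<\omega}$ which belongs to $\{1,2\}$. We obtain a copy $H'$ such that either $\Delta(r,s)<\Delta(s,t)$ for all $r<s<t$ in $H'$, or the reverse inequality always holds. In the first case $\Delta(r,s)$, for $r<s$ in $H'$, depends only on $r$ and is strictly increasing in $r$. Hence $H'$ is countable, which is impossible. The second case is symmetric.
\end{proof}

\begin{lem}
Condition (d) holds.
\end{lem}
\begin{proof}
Suppose not, and let $\lambda=\cf\kappa$. Fix a strictly decreasing coinitial sequence $(t_\xi)_{\xi<\lambda}$ in $K$, and write $K$ as an increasing union of small sets $S_\xi$ $(\xi<\lambda)$. Since $L$ does not embed into $K$, every copy is coinitial in $K$. For $X,Y\subseteq K$, write $X\rightsquigarrow Y$ if there is $\xi$ such that $X$ has an element below $t_\xi$ and $Y$ meets $S_\xi$. The relations $E\in\E_3(L)$ whose nonzero classes $X,Y$ satisfy both $X\rightsquigarrow Y$ and $Y\rightsquigarrow X$ form an open set $U$. Colour by membership in $U$.

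Take $g\in H$, then $\eta$ with $t_\eta\leq g$, and then $h\in H\setminus\{g\}$ with $C_h\cap S_\eta=\emptyset$. If $C_g$ has an element below $t_\xi$ then $\xi<\eta$, so $C_g\rightsquigarrow C_h$ fails and $F[g,h]\notin U$. On the other hand, choose $\xi$ such that $C_g$ and $C_h$ both meet $S_\xi$, and choose two further points $g',h'\in H$ below $t_\xi$. Then $F[\{g,g'\},\{h,h'\}]\in U$, contradicting the homogeneity of $F$.
\end{proof}

\section{A dual Ramsey theorem for uncountable linear orderings}

In this section $\kappa$ is uncountable. Membership in an open set is always witnessed by a finite piece of an equivalence relation. For each of countably many families of such witnesses, we will either destroy all of its members by enlarging the zero class, or place one of its members inside every tuple of classes. The difficulty is to do this for $\kappa$ tuples while keeping a copy free to serve as the set of minimal representatives.

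\begin{defi}
An \emph{$m$-witness} is a tuple $w=(w_0,\dots,w_m)$ of pairwise disjoint non-empty finite subsets of $L$ with $0\in w_0$. Put $w^+=w_1\cup\dots\cup w_m$ and $w^*=w_0\cup w^+$. Let $[w]$ be the set of all $E\in\E(L)$ whose restriction to $w^*$ has classes $w_0,\dots,w_m$.

A \emph{family} is a set $\W$ of $m$-witnesses, for a single $m\geq0$, on which $|w^*|$ is constant. It is \emph{large} if for every small $S$ there is $w\in\W$ with $w^+\cap S=\emptyset$. For $T\subseteq K$, put $\W|T=\{w\in\W:w^+\subseteq T\}$.
\end{defi}

The sets $[w]$ form a base for $\E(L)$. A union of fewer than $\kappa$ finite sets is small. Hence $\W$ is large if and only if there is a sequence $(w^\gamma)_{\gamma<\kappa}$ in $\W$ for which the sets $(w^\gamma)^+$ are pairwise disjoint. Our first two lemmas do not use (a)--(d).

\begin{lem}\label{roots}
Let $\mathscr{C}$ be a non-empty collection of at most $\kappa$ large subsets of one family, linearly ordered by inclusion. There are a small set $R$ and finitely many ultrafilters on $L$ with the following property. If $H\subseteq L$ belongs to none of these ultrafilters, $\W\in\mathscr{C}$ and $S$ is small, then some $w\in\W$ satisfies
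$$w^+\cap S=\emptyset,\qquad w_0\cap S\subseteq R,\qquad w^*\cap H=\emptyset.$$
\end{lem}
\begin{proof}
We first find a small $R$ such that the set
$$G(\W,S)=\{w\in\W:w^+\cap S=\emptyset\text{ and }w_0\cap S\subseteq R\}$$
is non-empty for all $\W\in\mathscr{C}$ and all small $S$. Let $(\W_\xi)_{\xi<\lambda}$ be a decreasing sequence which is coinitial in $\mathscr{C}$, where $\lambda\leq\kappa$ is $1$ or a regular cardinal.

Suppose $\lambda=\kappa$. Choose $w^\xi\in\W_\xi$ recursively so that the sets $(w^\xi)^+$ are pairwise disjoint, and let $R$ be the root of a $\Delta$-system formed by $\kappa$ of the sets $(w^\xi)^*$. Given a small $S$, all but fewer than $\kappa$ of the witnesses in this system satisfy $w^+\cap S=\emptyset$ and $w_0\cap S\subseteq R$. Such witnesses have arbitrarily large indices, so $R$ is as required.

Suppose $\lambda<\kappa$. Let $\Theta=\{\kappa\}$ if $\kappa$ is regular, and otherwise let $\Theta$ be a set of $\cf\kappa$ uncountable regular cardinals which is cofinal in $\kappa$. For each $\xi<\lambda$ and $\theta\in\Theta$, choose a $\theta$-sequence in $\W_\xi$ for which the sets $w^+$ are pairwise disjoint and the sets $w^*$ form a $\Delta$-system. The union $R$ of all the roots is small. Given $\xi$ and $S$, the sequence belonging to $\xi$ and to any $\theta>|S|$ has a term in $G(\W_\xi,S)$.

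The sets $G(\W,S)$ now form a filter base. Extend it to an ultrafilter $\U$ on $\bigcup\mathscr{C}$, and take the images of $\U$ under the finitely many maps which send $w$ to the $j^{\mathrm{th}}$ element of $w^*$. If $H$ belongs to none of these images, then $\{w:w^*\cap H=\emptyset\}$ belongs to $\U$, and so it meets every $G(\W,S)$.
\end{proof}

Given $H\subseteq K$, a \emph{task} is a pair $(\W,\vec h)$, where $\W$ is a family of $m$-witnesses and $\vec h=(h_1,\dots,h_m)$ is a tuple of distinct points of $H$. A relation $F$ \emph{fulfils} this task if there is $w\in\W$ such that $w_0\subseteq C_0$ and $w_j\subseteq C_{h_j}$ for $1\leq j\leq m$.

\begin{lem}\label{build}
Let $H\subseteq K$ and $Z\subseteq L\setminus H$, and let at most $\kappa$ tasks be given. Suppose that for each given task $(\W,\vec h)$ and each small $S$ there is $w\in\W$ such that
\begin{equation}\label{req}
w_j>h_j\ \ (1\leq j\leq m),\quad w^*\cap H=\emptyset,\quad w^+\cap(S\cup Z)=\emptyset,\quad w_0\cap S\subseteq Z.
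\end{equation}
Then there is a rigid $F$ with $H(F)=H$ and $Z\subseteq C_0$ which fulfils all of the tasks.
\end{lem}
\begin{proof}
Enumerate the tasks in order type at most $\kappa$. For the $\gamma^{\mathrm{th}}$ task choose $w^\gamma$ as in \eqref{req}, with $S=\bigcup_{\delta<\gamma}(w^\delta)^*$. The sets $(w^\gamma)^+$ are then pairwise disjoint and miss $H\cup Z$. Moreover $w_0^\gamma\cap(w^\delta)^+=\emptyset$ for all $\gamma$ and $\delta$. For $\delta\geq\gamma$ this is immediate, and for $\delta<\gamma$ the intersection is contained in $Z\cap(w^\delta)^+=\emptyset$.

For $h\in H$, let $C_h$ consist of $h$ together with all sets $w^\gamma_j$ such that $h$ is the $j^{\mathrm{th}}$ point of the $\gamma^{\mathrm{th}}$ task. These sets are pairwise disjoint and $\min C_h=h$. Let $C_0$ be the rest of $L$. It contains $0$, $Z$ and every $w^\gamma_0$.
\end{proof}

From now until Corollary \ref{silver} we assume (a)--(d). Note that (b) and (c) can be applied inside any copy.

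\begin{lem}\label{onesided}
Suppose $K+1$ does not embed into $K$. Then $K$ has uncountable cofinality, every copy is cofinal, and there are uncountably many pairwise disjoint copies. The mirror image of this statement holds if $1+K$ does not embed into $K$.
\end{lem}
\begin{proof}
We use only (c), which is invariant under reversing $K$. By hypothesis, no copy has a strict upper bound. Suppose $D\subseteq K$ is countable and cofinal, and take a copy which is split by none of the cuts $(-\infty,t)$ and $(-\infty,t]$, $t\in D$. It is contained in some $(-\infty,t]$ and hence, being infinite, in $(-\infty,t)$. This contradiction shows that the cofinality $\lambda$ of $K$ is uncountable. It follows that every copy is cofinal and, by (c), that every interval $(t,\infty)$ contains a copy.

Write $K=\sum_{\xi<\lambda}K_\xi$, with each partial sum $\sum_{\eta\leq\xi}K_\eta$ bounded above. A subset of $K$ which is bounded above embeds into any $(t,\infty)$ with image bounded above. As $\lambda$ is regular, we can therefore choose sets $J_\xi\cong\sum_{\eta\leq\xi}K_\eta$ recursively, each bounded above, with $J_\eta<J_\xi$ for $\eta<\xi<\lambda$. If $X\subseteq\lambda$ is unbounded, with increasing enumeration $(x(\xi))_{\xi<\lambda}$, then $K_\xi$ embeds into $J_{x(\xi)}$, and so $\bigcup_{\xi\in X}J_\xi$ contains a copy. Now split $\lambda$ into $\lambda$ unbounded sets.
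\end{proof}

\begin{lem}\label{avoid}
Given countably many ultrafilters on $L$, every copy contains a copy which belongs to none of them.
\end{lem}
\begin{proof}
Only the ultrafilters containing the given copy matter, so we may assume that this copy is $K$ and that they are ultrafilters on $K$. An ultrafilter contains at most one member of a disjoint collection, so we are done if Lemma \ref{onesided} applies. Otherwise both $K+1$ and $1+K$ embed into $K$, and hence so does $1+K+1$. To each of the ultrafilters $\V$ associate the cut $\{t:(t,\infty)\in\V\}$. Inside a copy which none of these cuts splits, choose points $a,b$ and a copy $H$ with $a<H<b$. For each $\V$, either $(b,\infty)\in\V$ or $(a,\infty)\notin\V$. In both cases $H\notin\V$.
\end{proof}

\begin{lem}\label{local}
Given countably many families $\W_i$, there are a final segment $T$ of $K$ and a copy $K_1\subseteq T$ such that, for each $i$, either $\W_i|T$ is not large or $\W_i|(h,\infty)$ is large for every $h\in K_1$.
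\end{lem}
\begin{proof}
Each set $A_i=\{t\in K:\W_i|(t,\infty)\text{ is large}\}$ is a cut. Let $K_0$ be a copy which none of them splits. If $L$ embeds into $K$, choose inside $K_0$ a point $a$ and a copy $K_1>a$, and put $T=(a,\infty)$. If $\W_i|T$ is large then $a\in A_i$, so $K_1\subseteq A_i$, as required.

Suppose $L$ does not embed into $K$. By Lemma \ref{onesided} and (d), the copy $K_0$ is coinitial, and the coinitiality $\lambda$ of $K$ is an uncountable regular cardinal other than $\cf\kappa$. We claim that $T=K$ and $K_1=K_0$ work. It suffices to show that $A_i\neq\emptyset$ whenever $\W_i$ is large, since $A_i$ then meets $K_0$ and so contains it.

Let $(t_\xi)_{\xi<\lambda}$ be decreasing and coinitial, and let $(w^\gamma)_{\gamma<\kappa}$ be a sequence in $\W_i$ with the sets $(w^\gamma)^+$ pairwise disjoint. Then $\kappa$ is the increasing union of the sets $I_\xi=\{\gamma:(w^\gamma)^+>t_\xi\}$. Suppose all of these are small. If $\lambda<\cf\kappa$, then their union is small. If $\lambda>\cf\kappa$, then $\kappa$ is singular and $\lambda<\kappa$. In this case the cardinals $|I_\xi|$ are bounded below $\kappa$, because any $\cf\kappa$ of the sets $I_\xi$ are contained in a single one, and again the union is small. So some $I_\xi$ has cardinality $\kappa$, and then $t_\xi\in A_i$.
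\end{proof}

\begin{thm}\label{canon}
Suppose $L$ satisfies (a)--(d), and let $U_n$ $(n<\omega)$ be open subsets of $\E(L)$. There is $F\in\E_L(L)$ such that for each $n$ one of the following holds:
\begin{enumerate}[(i)]
\item No coarsening of $F$ lies in $U_n$.
\item There is $m_n<\omega$ such that a coarsening of $F$ lies in $U_n$ if and only if it has at least $m_n$ nonzero classes.
\end{enumerate}
\end{thm}
\begin{proof}
For $i=(n,m,s)\in\omega^3$, let $\W_i$ be the family of all $m$-witnesses $w$ with $|w^*|=s$ and $[w]\subseteq U_n$. Take $T$ and $K_1$ from Lemma \ref{local}, and call $i$ \emph{live} if $\W_i|T$ is large. If $i$ is not live, fix a small set $R_i$ which meets $w^+$ for every $w\in\W_i|T$. If $i$ is live, apply Lemma \ref{roots} to $\{\W_i|(h,\infty):h\in K_1\}$ to obtain a small set $R_i$ and finitely many ultrafilters. By (a), the set $R=\bigcup_iR_i$ is small. By (b) and Lemma \ref{avoid}, there is a copy $H\subseteq K_1\setminus R$ which belongs to none of the ultrafilters. Put $Z=R\cup(L\setminus T)$.

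Consider all tasks $(\W_i,\vec h)$ with $i$ live. Given such a task and a small $S$, choose $h\in H$ which is at least as large as every entry of $\vec h$. Lemma \ref{roots}, applied to $\W_i|(h,\infty)$ and $S\cup R$, gives a witness which satisfies \eqref{req}, since $(h,\infty)\subseteq T$. So Lemma \ref{build} provides $F\in\E_L(L)$ which fulfils all of these tasks and whose zero class contains $Z$.

Let $E\leq F$. If $E\in U_n$, then $E\in[w]$ for some $i=(n,m,s)$ and some $w\in\W_i$. In particular $E$ has at least $m$ nonzero classes. The set $w^+$ misses the zero class of $E$, so $w^+\subseteq T\setminus R_i$, and therefore $i$ is live.

Conversely, suppose $i=(n,m,s)$ is live and $E$ has at least $m$ nonzero classes. Choose $h_1,\dots,h_m\in H$ in distinct nonzero classes of $E$. If $w$ is the witness by which $F$ fulfils $(\W_i,\vec h)$, then $E\in[w]\subseteq U_n$.

Thus (i) holds if no triple $(n,m,s)$ is live, and otherwise (ii) holds with $m_n$ the least $m$ which occurs in such a triple.
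\end{proof}

We obtain the dual Ramsey and dual Silver theorems together, and for countably many colours.

\begin{cor}\label{silver}
Suppose $L$ satisfies (a)--(d). Let $c_k:\E_k(L)\to\omega$ $(1\leq k<\omega)$ and $c:\E_L(L)\to\omega$ be Souslin measurable, and let $G\in\E_L(L)$. Then there is $F\in\E_L(L)\restriction G$ such that each $c_k$ is constant on $\E_k(L)\restriction F$ and $c$ is constant on $\E_L(L)\restriction F$.
\end{cor}
\begin{proof}
Identify the quotient $L/G$, ordered by minimal representatives, with $L$. Pulling relations back along the quotient map is a continuous bijection from $\E(L)$ onto the set of coarsenings of $G$. It preserves and reflects $\leq$, rigidity, and the order type of the set of minimal representatives. So we may assume that $G$ is equality. Now apply Theorem \ref{canon} to countably many open sets which determine all of the colourings.
\end{proof}

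\begin{proof}[Proof of Theorem \ref{main}]
Clearly (1) implies (2), and (2) implies (3) by Section 3. By Theorem \ref{CS} and Corollary \ref{silver}, statement (3) implies both (1) and the dual Silver theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ordinals}]
Here $K\cong\alpha$, so (d) holds and $K+1$ does not embed into $K$. If (c) holds then, as in the proof of Lemma \ref{onesided}, $\cf\alpha>\omega$ and every non-empty final segment has type $\alpha$, so $\alpha$ is indecomposable. Conversely, let $\alpha$ be indecomposable with $\cf\alpha>\omega$. Countably many proper cuts have a common bound, and the final segment above it is a copy, so (c) holds. Indecomposability also gives $\alpha=\kappa\cdot\beta$ for some $\beta$, where $\kappa=|\alpha|$. Removing a small set leaves each block with order type $\kappa$, so (b) holds. Finally, (a) says that $\cf|\alpha|>\omega$.
\end{proof}

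The conditions are as easy to check for orderings which are not well-founded. The long ray $[0,1)\cdot\omega_1$ satisfies all four; for (b), note that $(0,1)$ contains $2^{\aleph_0}$ disjoint perfect sets, each of which contains a subset isomorphic to $[0,1)$. The ordering $1+\omega_2\cdot\omega_1^*$ also has the dual Ramsey property, whereas $1+\omega_1^*$ and $1+\omega_1\cdot\omega_1^*$ satisfy (a)--(c) but not (d).

\section{Dual Ramsey degrees}

We now prove Theorem \ref{degrees}. The orderings in question fail (c), and so the positions of the minimal representatives cannot be ignored. We will show that, after coarsening, nothing else matters.

Put $m=k-1$, let $c$ be a finite Souslin measurable colouring of $\E_k(L)$, and let the open sets $U_n$ determine $c$. For $E\in\E_k(L)$, let $\vec a(E)=(a_1,\dots,a_m)$ be the increasing enumeration of $H(E)$, and put $a_0=0$. An $m$-witness $w$ \emph{fits} $E$ if $w_j$ is contained in the $E$-class of $a_j$ for each $j\leq m$. By enlarging and reindexing witnesses, we see that $E\in U_n$ if and only if $[w]\subseteq U_n$ for some $w$ which fits $E$.

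\begin{proof}[Proof of Theorem \ref{degrees}(1)]
Here $\kappa=2^{\aleph_0}$, which has uncountable cofinality. Inequalities between tuples are meant coordinatewise. For $n,s<\omega$ and $\vec q\in\mathbb{Q}^m$, let $\W_{n,s,\vec q}$ be the family of all $m$-witnesses with $[w]\subseteq U_n$, $|w^*|=s$ and $w_j>q_j$ for $1\leq j\leq m$. The set
$$D_n=\{\vec a\in\mathbb{R}^m:\W_{n,s,\vec q}\text{ is large for some $s$ and some }\vec q>\vec a\}$$
is open, so its boundary is nowhere dense. By Theorem \ref{myc} there is a perfect $P_0\subseteq(0,1)$ such that no increasing $m$-tuple from $P_0$ lies on the boundary of any $D_n$.

For each of the families which is not large, fix a small set meeting $w^+$ for all of its members. To each large one apply Lemma \ref{roots}, with $\mathscr{C}$ a singleton. Let $R$ be the union of all the small sets obtained; it is small. Among $2^{\aleph_0}$ disjoint perfect subsets of $P_0$ there is one, $P$, which misses $R$ and belongs to none of the ultrafilters obtained. Lemma \ref{build}, with $H=P$ and $Z=R$, now gives a rigid $G$ which fulfils every task $(\W_{n,s,\vec q},\vec a)$ in which the family is large and $\vec a<\vec q$.

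We claim that for $E\in\E_k(L)$ with $E\leq G$,
$$E\in U_n\iff\vec a(E)\in D_n.$$
The implication from right to left holds because the tasks are fulfilled. Conversely, let $w$ fit $E$, with $[w]\subseteq U_n$ and $|w^*|=s$. Then $w^+\cap R=\emptyset$, and $w\in\W_{n,s,\vec q}$ for every rational $\vec q<\vec a(E)$. So all of these families are large. Hence $\vec a(E)$ lies in the closure of $D_n$, and therefore in $D_n$.

It follows that $c(E)=\bar c(\vec a(E))$ for a colouring $\bar c$ of $[P]^m$. By Lemma \ref{countable}, the fibres of $\bar c$ are generated from the traces of the sets $D_n$ by complements and the Souslin operation, so they have the property of Baire. Take $P'\subseteq P$ as in Theorem \ref{blass}, and take a copy $H\subseteq P'$. Let $F$ be obtained from $G$ by joining to the zero class every class which misses $H$. Then $c$ takes at most $(m-1)!$ values on $\E_k(L)\restriction F$.

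For the lower bound we use the splitting patterns of Galvin and Blass. The map $E\mapsto\vec a(E)$ is Borel, since $a_j<q$ if and only if $N_{(0,q)}(E)\geq j$. Let $\Delta(a,b)$ be the first place at which the binary expansions of $a$ and $b$ differ, using expansions which do not end in a string of ones. Colour $E$ by the relative order of the numbers $\Delta(a_j,a_{j+1})$, $1\leq j<m$, breaking ties by index. Any copy is uncountable, so it has a non-empty subset $X$ such that for all $a\in X$ and $n<\omega$ there is $b\in X\setminus\{a\}$ with $\Delta(a,b)>n$. If we add to a tuple from $X$ such a point $b$, with $a=a_j$ and $n$ large, then a new largest term is inserted at place $j$ in the sequence of values of $\Delta$, and the other terms are unchanged. By induction on $m$, all $(m-1)!$ orders occur in $X$. So all colours occur in every $\E_k(L)\restriction F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degrees}(2)]
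Let $\pi:K\to Q$ send each point to the index of its block. For $\vec q\in Q^m$, let $\W_{n,s,\vec q}$ consist of the $m$-witnesses with $[w]\subseteq U_n$, $|w^*|=s$ and $\pi[w_j]\geq q_j$ for $1\leq j\leq m$. Obtain a small set $R$ and countably many ultrafilters from these families as in the previous proof. There are $\kappa$ disjoint subsets of $K\setminus R$ each of which meets every block in $\kappa$ points. Let $H$ be one which belongs to none of the ultrafilters.

Apply Lemma \ref{build}, with $Z=R$, to the tasks $(\W_{n,s,\vec q},\vec h)$ in which the family is large and $\pi(\vec h)=\vec q$. The requirement $w_j>h_j$ can be met because the points $t\leq h_j$ in the block of $h_j$ form a small set, which may be added to $S$. Let $G$ be the resulting relation, and let $E\in\E_k(L)\restriction G$ and $\vec q=\pi(\vec a(E))$. As before, $E\in U_n$ if and only if $\W_{n,s,\vec q}$ is large for some $s$. So $c(E)$ depends only on the non-decreasing tuple $\vec q$.

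Such a tuple with $j$ distinct entries is given by an element of $[Q]^j$ and one of $\binom{m-1}{j-1}$ sequences of multiplicities. Treating these sequences one after another, we find $Q'\subseteq Q$ isomorphic to $Q$ on which each of them contributes at most $T(j,Q)$ colours. Keeping only the classes $C_h$ with $\pi(h)\in Q'$, and joining the others to the zero class, gives the upper bound.

For the lower bound, note that $E\mapsto\pi(\vec a(E))$ is Borel, as $Q$ is countable. An embedding of $K$ into itself sends a final segment of each block cofinally into a single block, and so it induces an embedding of $Q$ into itself. Hence every copy meets each of the blocks indexed by some $Q'\cong Q$ in an infinite set. For each sequence of $j$ multiplicities take a finite colouring of $[Q]^j$ which has at least $T(j,Q)$ values on every such $Q'$, or at least a prescribed finite number of values if $T(j,Q)=\infty$. Combining these colourings, with disjoint sets of colours, completes the proof.
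\end{proof}

Ma\v{s}ulovi\'c and \v{S}obot \cite{MS} proved that a countable ordinal $\alpha$ has $T(j,\alpha)<\infty$ for all $j$ exactly when $\alpha<\omega^\omega$. So, for countably infinite $\alpha$, all of the degrees $T^*(k,\omega_1\cdot\alpha)$ are finite exactly when $\alpha<\omega^\omega$.

\section{Finer topologies and weakly compact cardinals}

In the representative topology, the open sets which determine a colouring may vary arbitrarily with the minimal representatives. We will handle this by removing the representatives one at a time, starting with the last.

It is convenient to work with surjections. Let $\R_m$ be the set of rigid surjections $x:\kappa\to m+1$, and put
$$\mu(x)=(\min x^{-1}(1),\dots,\min x^{-1}(m)).$$
Let $\R$ be the set of rigid surjections $f:\kappa\to\kappa$, and put $\hat f(\xi)=\min f^{-1}(\xi)$. Taking kernels identifies $\R_m$ with $\E_{m+1}(\kappa)$, and $\R_m\circ f$ with $\E_{m+1}(\kappa)\restriction\ker f$. Since $\mu(x\circ f)=\hat f(\mu(x))$, the tuples $\mu(x)$ and $\mu(x\circ f)$ determine each other. For $\beta\leq\kappa$, let $x^\beta$ be the function which agrees with $x$ below $\beta$ and is $0$ elsewhere. All tuples of ordinals below are increasing and have nonzero entries less than $\kappa$, and all powers of finite sets carry the product topology.

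\begin{lem}\label{wc}
Let $\kappa$ be weakly compact and $m<\omega$. For each $n<\omega$ and each $m$-tuple $\vec\alpha$, let $U_{n,\vec\alpha}\subseteq(m+1)^\kappa$ be open. Then there are $f\in\R$ and ordinals $b(\vec\alpha)<\kappa$ such that, for $x\in\R_m\circ f$ and $b(\mu(x))\leq\beta\leq\kappa$, the truth of the statement $x^\beta\in U_{n,\mu(x)}$ depends only on $n$ and $\mu(x)$.
\end{lem}
\begin{proof}
We use induction on $m$. The case $m=0$ is trivial, so let $m\geq1$.

\emph{Step 1: removing the dependence on points above the last representative.} Consider triples $(n,\vec\alpha,u)$, where $u$ is a finite partial function from $\alpha_m+1$ to $m+1$. A \emph{completion} of the triple is a finite partial function $v$ from $(\alpha_m,\kappa)$ to $m+1$ such that every total extension of $u\cup v$ lies in $U_{n,\vec\alpha}$. Call the triple \emph{live} if for each $\gamma<\kappa$ it has a completion with no nonzero value below $\gamma$. For each nonzero $\delta<\kappa$ there is $g(\delta)\in(\delta,\kappa)$ such that every triple with $\alpha_m=\delta$ satisfies the following:
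\begin{enumerate}[(i)]
\item If it is not live, then each of its completions has a nonzero value below $g(\delta)$.
\item If it is live, then for each $\gamma<\kappa$ it has a completion $v$ with no nonzero value below $\gamma$ and with $\dom(v)\cap\gamma\subseteq g(\delta)$.
\end{enumerate}
Indeed, for a single triple the bound in (i) exists by definition. For (ii), choose a completion $v_\gamma$ with no nonzero value below $\gamma$, for each limit $\gamma$. By pressing down, the finite sets $\dom(v_\gamma)\cap\gamma$ have a common bound for unboundedly many $\gamma$, and this suffices. Finally, there are fewer than $\kappa$ triples with $\alpha_m=\delta$.

We define $f_1\in\R$ together with a continuous increasing sequence $(\delta_\xi)_{\xi<\kappa}$. Let $\delta_0=0$, $\delta_1=1$ and $f_1(\delta_\xi)=\xi$. At a stage $\xi\geq1$, go through the live triples with $\vec\alpha=(\delta_{\xi_1},\dots,\delta_{\xi_m})$ and $\xi_m=\xi$. For each of them choose $v$ by (ii), taking $\gamma\geq g(\delta_\xi)$ above the domains already chosen at this stage. Put $f_1(t)=\xi_{v(t)}$ for $t\in\dom(v)$, where $\xi_0=0$. These assignments are consistent, because two of the domains can overlap only below $g(\delta_\xi)$, where all the values are $0$. Let $\delta_{\xi+1}$ exceed $g(\delta_\xi)$ and all of these domains, and let $f_1$ be $0$ on the rest of $(\delta_\xi,\delta_{\xi+1})$. Then $\hat f_1(\xi)=\delta_\xi$, and $f_1$ vanishes on $(\delta_\xi,g(\delta_\xi))$.

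Let $y\in\R_m$ have $\mu(y)=\vec\xi$, let $x=y\circ f_1$, and let $\beta\geq\delta_{\xi_m+1}$. Then $x^\beta\in U_{n,\mu(x)}$ if and only if $x$ extends some $u$ for which $(n,\mu(x),u)$ is live. One direction follows from (i), and the other holds because $x^\beta$ extends the chosen completion. For fixed $\vec\xi$, the restriction $x\restriction(\delta_{\xi_m}+1)$ is a continuous function of $y\restriction\xi_m$. Hence there are open sets $U'_{n,\vec\xi}\subseteq m^{\xi_m}$ such that, for all such $y$ and $\beta$,
\begin{equation}\label{step1}
x^\beta\in U_{n,\mu(x)}\iff y\restriction\xi_m\in U'_{n,\vec\xi}.
\end{equation}

\emph{Step 2: removing the dependence on the last representative.} We use a ramification argument of the kind familiar from the partition calculus. Let $B_\gamma=\{z\in m^\kappa:z=z^\gamma\}$ and $B=\bigcup_{\gamma<\kappa}B_\gamma$. For $0<\gamma\leq\rho<\kappa$, let $\tp_\gamma(\rho)$ be the set of all $(n,\vec\eta,z)$ such that $\vec\eta$ is an $(m-1)$-tuple below $\gamma$, $z\in B_\gamma$ and $z\restriction\rho\in U'_{n,\vec\eta^\frown\rho}$. The pairs $(\gamma,\tp_\gamma(\rho))$, ordered by restriction, form a tree of height $\kappa$. Its levels have size less than $\kappa$ because $\kappa$ is inaccessible. Let $(\gamma,t_\gamma)_{0<\gamma<\kappa}$ be a cofinal branch, and put
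$$V_{n,\vec\eta}=\{z\in B:(n,\vec\eta,z)\in t_\gamma\text{ for some }\gamma\}.$$

We claim that $V=V_{n,\vec\eta}$ is relatively open in $B$. For each $\gamma$ above $\vec\eta$, the set $V\cap B_\gamma$ is open in $B_\gamma$, since $t_\gamma=\tp_\gamma(\rho)$ for some $\rho$. So, given $z\in V$, for every sufficiently large limit $\gamma$ there is a finite $d_\gamma\subseteq\gamma$ such that each member of $B_\gamma$ which agrees with $z$ on $d_\gamma$ lies in $V$. By pressing down, $d_\gamma$ is the same set $d$ for unboundedly many $\gamma$. Then each member of $B$ which agrees with $z$ on $d$ lies in $V$, proving the claim. Write $V_{n,\vec\eta}=B\cap U''_{n,\vec\eta}$ with $U''_{n,\vec\eta}\subseteq m^\kappa$ open.

Put $\rho_0=0$. For $\xi>0$, let $\gamma_\xi=\sup_{\eta<\xi}(\rho_\eta+1)$ and choose $\rho_\xi\geq\gamma_\xi$ with $\tp_{\gamma_\xi}(\rho_\xi)=t_{\gamma_\xi}$. Define $f_2\in\R$ by $f_2(\rho_\xi)=\xi$, with value $0$ elsewhere. Suppose $z\in\R_m$, $\mu(z)=\vec\zeta^\frown\xi$ and $y=z\circ f_2$. Then $y^{\rho_\xi}=z^\xi\circ f_2$ belongs to $B_{\gamma_\xi}$, and so
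\begin{equation}\label{step2}
y\restriction\rho_\xi\in U'_{n,\mu(y)}\iff z^\xi\circ f_2\in U''_{n,\hat f_2(\vec\zeta)}\iff z^\xi\in W_{n,\vec\zeta},
\end{equation}
where $W_{n,\vec\zeta}=\{z'\in m^\kappa:z'\circ f_2\in U''_{n,\hat f_2(\vec\zeta)}\}$ is open.

\emph{Step 3: applying the induction hypothesis.} Let $f_3$ and $b_3$ be given by the case $m-1$ for the sets $W_{n,\vec\zeta}$. Suppose $z=v\circ f_3$, where $v\in\R_m$ and $\mu(v)=\vec\sigma^\frown\tau$, so that $\vec\zeta=\hat f_3(\vec\sigma)$ and $\xi=\hat f_3(\tau)$. Below $\xi$ the values of $f_3$ are less than $\tau$, and hence $z^\xi=(v^\tau\circ f_3)^\xi$. Here $v^\tau\in\R_{m-1}$ and $\mu(v^\tau\circ f_3)=\vec\zeta$. Therefore, provided that $\xi\geq b_3(\vec\zeta)$, the truth of $z^\xi\in W_{n,\vec\zeta}$ depends only on $n$ and $\vec\zeta$.

Since $\kappa$ is regular, there is an unbounded $X\subseteq\kappa\setminus\{0\}$ such that $\hat f_3(\tau)\geq b_3(\hat f_3(\vec\sigma))$ for every $m$-tuple $\vec\sigma^\frown\tau$ from $X$. Let $f_4\in\R$ have $X\cup\{0\}$ as its set of minimal representatives. By \eqref{step1} and \eqref{step2}, the map $f=f_4\circ f_3\circ f_2\circ f_1$ is as required, with $b(\delta_{\xi_1},\dots,\delta_{\xi_m})=\delta_{\xi_m+1}$.
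\end{proof}

\begin{proof}[Proof of Theorem \ref{finer}]
For $L\cong\omega$ the three topologies coincide and Theorem \ref{CS} applies.

(1) Let $\kappa$ be weakly compact, and let $c$ be a finite colouring of $\R_m$ which is Souslin measurable in the representative topology. Let the open sets $U_n$ determine $c$. On $\{x:\mu(x)=\vec\alpha\}$, each $U_n$ is the trace of an open set $U_{n,\vec\alpha}\subseteq(m+1)^\kappa$. Lemma \ref{wc}, with $\beta=\kappa$, gives $f\in\R$ such that $c(y\circ f)$ depends only on $\mu(y)$. The resulting colouring of $m$-tuples has a homogeneous set $X$ of size $\kappa$. If $f'\in\R$ has $X\cup\{0\}$ as its set of minimal representatives, then $c$ is constant on $\R_m\circ f'\circ f$.

Conversely, suppose $L$ has the dual Ramsey property for the representative topology. For any $d:[K]^2\to2$ the colouring $E\mapsto d(H(E))$ of $\E_3(L)$ is continuous, so $d$ is constant on the pairs from some copy. Comparing the order of $K$ with a well-ordering of type $\kappa$ shows that $K$ is isomorphic to $\kappa$ or to $\kappa^*$. Also $\kappa\to(\kappa)^2_2$, so $\kappa$ is $\omega$ or weakly compact, and in particular regular. Since $L$ also has the property for the product topology, Theorem \ref{main} rules out $1+\kappa^*$, which fails (d). Hence $L\cong\kappa$.

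(2) By (1), it suffices to show that the property fails for every cardinal $\kappa>\omega_1$. We use the colouring by the logarithm of the support from \cite{F}. Regard $\mathcal{P}(\kappa)$ as a vector space over the two-element field, fix a basis, and let $\|X\|$ be the size of the support of $X$ in this basis. If $E\in\E_3(\kappa)$ has nonzero classes $X$ and $Y$ with $\min X<\min Y$, colour $E$ by the parity of
$$\lfloor\log_2\|X\cap\min Y\|\rfloor.$$
This colouring is continuous in the segment topology. Given $F\in\E_\kappa(\kappa)$, take $h\in H(F)$ with uncountably many predecessors $g$ in $H(F)$. The sets $C_g\cap h$ are non-empty and pairwise disjoint, so their supports are distinct. Uncountably many of these supports form a $\Delta$-system in which each has the same number $r\geq1$ of elements outside the root. The union of two of the corresponding sets has a support of size $2r$, and the union of four has a support of size $4r$. Thus for suitable $g_1,\dots,g_4$ the relations $F[\{g_1,g_2\},h]$ and $F[\{g_1,g_2,g_3,g_4\},h]$ receive different colours.
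\end{proof}

Our characterizations concern the existence of monochromatic sets of coarsenings. The problem of \cite{KT} can also be read as asking when the number of colours can be bounded. Theorem \ref{degrees} answers this for the unit interval, and reduces it to the classical question for the orderings $1+\kappa\cdot Q$. We do not have a general criterion.

\begin{prob}
For which uncountable linear orderings $L$ is $T^*(k,L)$ finite for every $k$?
\end{prob}

\end{document}
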